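\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\calR{\mathcal{R}}
\def\calJ{\mathcal{J}}
\def\calN{\mathcal{N}}
\def\calM{\mathcal{M}}

\begin{document}

\title{Global convergence for an epidemic with gradually waning immunity in a heterogeneous population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an epidemic with reinfection in a population structured by a discrete or continuous trait. After each infection, susceptibility returns linearly from $0$ to $1$, in a time that depends on the trait. The contact kernel is irreducible and the infectivity profile is general. We prove that the infection disappears when $\calR_0\le1$, and that every outbreak converges to the unique endemic state when $\calR_0>1$. No symmetry, smallness or separation of time scales is assumed. The central result is an entropy inequality: relative to any steady state, the incidence in a group fluctuates no more than the force of infection acting on it. Its proof uses a functional built on a weighted monotone rearrangement of the immunity levels. Convergence can fail if a period of complete protection, however short, precedes the decay. The results cover SEIR dynamics with or without diffusion and, through the distribution of waning times, every concave average waning curve of finite mean duration.
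\end{abstract}

\section{Introduction}

When immunity is permanent and demography is neglected, an epidemic ends. Almeida, Bliman, Nadin, Perthame and Vauchelet~\cite{ABNPV} characterized its final state in a heterogeneous population with a general contact kernel. They pointed out that, with births or loss of immunity, even convergence to a steady state was an open problem. We take up this question for immunity that fades gradually in each host, as it does for influenza and COVID-19.

We first describe the model. Hosts carry a trait $x\in\Omega\subset\RR^d$, distributed according to a probability measure, possibly discrete, which we write $dx$. Among hosts of trait $x$, let $n(t,x,d\tau)$ be the law of the time $\tau\in[0,\infty]$ since the last infection, with $\tau=\infty$ for those never infected. The susceptibility is
\begin{equation}\label{sigma}
\sigma(x,\tau)=\min\{1,\tau/T(x)\},
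\end{equation}
where $T(x)$ is the waning time. The system reads
\begin{subequations}\label{model}
\begin{gather}
\partial_t n+\partial_\tau n=-F(t,x)\sigma(x,\tau)\,n,\qquad n|_{\tau=0}=J(t,x),\qquad n|_{t=0}=n_0,\label{ma}\\
J(t,x)=F(t,x)S(t,x),\qquad S(t,x)=\int\sigma(x,\tau)\,n(t,x,d\tau),\label{mb}\\
F(t,x)=F_0(t,x)+\int_0^t\!\!\int_\Omega A(\theta,x,y)J(t-\theta,y)\,dy\,d\theta.\label{mc}
\end{gather}
\end{subequations}
Here $F$ is the force of infection, $S$ the mean susceptibility and $J$ the incidence. The kernel $A(\theta,x,y)$ is the force exerted on trait $x$ by an infection acquired $\theta$ time units earlier by a host of trait $y$. The term $F_0$ comes from the initial cases. Waning starts at infection, and the contributions of successive infections of one host add up. Equation \eqref{mc} contains the exposed and infected compartments of Ref.~\cite{ABNPV}, see Section~\ref{s5}.

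Gradual waning goes back to Kermack and McKendrick~\cite{KM}, whose model was revisited in Refs.~\cite{Breda,Inaba}. A linear growth of susceptibility was proposed by Pease~\cite{Pease} for influenza drift, and the law \eqref{sigma} is used in Ref.~\cite{EB1}. In homogeneous populations, uniqueness and local stability of the endemic state are studied in Ref.~\cite{TY}. Global convergence was conjectured in Ref.~\cite{FPPZ} for a related model in which infectious hosts are fully protected. With heterogeneous waning, Refs.~\cite{EB2,GZ} obtain thresholds and endemic states, and the latter gives local stability criteria. On the other hand, loss of immunity is known to produce oscillations for some waning laws~\cite{HSD,MR}.

The global theory is well developed when each host is infected at most once and susceptibles are renewed by births~\cite{EM,GLS,MMW,Thieme}. It rests on the function
\[
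\varphi(r)=r-1-\ln r.
\]
With reinfection, the supply of susceptibles depends on the past of the epidemic, and these Lyapunov functionals no longer apply directly. For abrupt loss of immunity at a constant rate, local stability on networks is proved in Ref.~\cite{GC}.

Our purpose is to determine the global dynamics of \eqref{model}. To our knowledge, this is the first global convergence theorem for gradual waning under a general contact structure.

Section~\ref{s2} states the assumptions and the two main theorems. The entropy inequality is proved in Section~\ref{s3} and the convergence in Section~\ref{s4}. Section~\ref{s5} gives examples.

\section{Assumptions and main results}\label{s2}

\paragraph{Heterogeneous populations.}
Throughout, $c$ and $C$ denote positive constants, and statements in $x$ hold almost everywhere. We assume that, for some $\mu>0$, $0<\theta_1<\theta_2$, $L\ge1$ and some kernel $k\ge0$ with iterates $k^{(i)}$,
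\begin{equation}\label{hyp}
\left\{\begin{array}{l}
0\le A(\theta,x,y)\le Ce^{-\mu\theta},\\[3pt]
A(\theta,x,y)\ge k(x,y)\ \text{ for }\theta\in[\theta_1,\theta_2],\qquad k^{(1)}+\dots+k^{(L)}\ge c,\\[3pt]
T>0,\qquad T\in L^1(\Omega).
\end{array}\right.
\end{equation}
For finitely many traits, the condition on $k$ is irreducibility. We also assume that some infection is present initially, and that each group contains fully susceptible hosts:
\begin{equation}\label{init}
0\le F_0\le Ce^{-\mu t},\qquad F_0\not\equiv0,\qquad n_0(x,[T(x),\infty])\ge\varepsilon>0.
\end{equation}

The basic reproduction number $\calR_0$ is the spectral radius on $L^2(\Omega)$ of the next-generation operator
\[
K[f](x)=\int_0^\infty\!\!\int_\Omega A(\theta,x,y)f(y)\,dy\,d\theta .
\]
Under a constant force $F>0$, the steady incidence of trait $x$ is
\[
\calJ(x,F)=\Big(\int_0^\infty e^{-F\int_0^\tau\sigma(x,r)\,dr}\,d\tau\Big)^{-1},
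\]
and we set $\calJ(x,0)=0$. Steady states thus correspond to solutions of
\begin{equation}\label{steady}
F^*=K[\calJ(\cdot,F^*)].
\end{equation}

\begin{theorem}\label{th1}
Under \eqref{hyp} and \eqref{init}, system \eqref{model} has a unique global solution, and $F$ is bounded.

If $\calR_0\le1$, then $F(t,\cdot)\to0$ uniformly as $t\to\infty$.

If $\calR_0>1$, then \eqref{steady} has exactly one nonzero solution $F^*\in L^\infty_+(\Omega)$. It is bounded away from $0$, and
\[
\lim_{t\to\infty}\|F(t,\cdot)-F^*\|_{L^\infty}=0.
\]
Moreover $J(t,x)\to J^*(x):=\calJ(x,F^*(x))$, and $n(t,x,\cdot)$ converges in total variation to the density $J^*(x)\exp\big(-F^*(x)\int_0^\tau\sigma(x,r)\,dr\big)$.
\end{theorem}

\paragraph{A single group under an arbitrary force of infection.}
The main step concerns \eqref{ma}--\eqref{mb} for one trait, with $F$ prescribed. We omit $x$.

\begin{theorem}\label{th2}
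Let $F$ be measurable and bounded between two positive constants on $[0,t_1]$, and let $n_0([T,\infty])\ge\varepsilon>0$. For any constant $\bar F>0$, with $\bar J=\calJ(\bar F)$,
\begin{equation}\label{entropy}
\int_0^{t_1}\varphi\Big(\frac{J(t)}{\bar J}\Big)dt\le\int_0^{t_1}\varphi\Big(\frac{F(t)}{\bar F}\Big)dt+\frac T2+\frac1{\bar F}\ln\frac1\varepsilon .
\end{equation}
\end{theorem}

The error term depends neither on $t_1$ nor on $F$. Since the same function $\varphi$ serves for all $T$ and $\bar F$, the inequality can be summed over traits.

\paragraph{Instability caused by a period of complete protection.}
Theorem~\ref{th1} fails if \eqref{sigma} is delayed by any time $D>0$. The mechanism is that of Ref.~\cite{HSD}. Take one trait and $\sigma(\tau)=\min\{1,(\tau-D)_+/T\}$. Linearize at the steady state with force $\bar F$. A relative perturbation $e^{\zeta t}$ of $F$ produces a relative perturbation $G(\zeta)e^{\zeta t}$ of $J$. From $S=1-\int(1-\sigma)\,n(d\tau)$ we find, locally uniformly in $\zeta$ as $\bar F\to0$,
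\[
G(\zeta)=1-\bar F\int_0^\infty(1-\sigma(\tau))e^{-\zeta\tau}d\tau+O(\bar F^2).
\]
At $\zeta=i\xi$ with $\xi=2\pi/(D+T)$, the integral has real part $(\cos\xi D-1)/(T\xi^2)<0$. Hence $|G(i\xi)|>1$ for small $\bar F$.

Put $\zeta=r+i\xi$ and $\theta=(2\pi+\arg G(\zeta))/\xi$. The intermediate value theorem gives $r\in(0,1)$ with $r\theta=\ln|G(\zeta)|$, that is, $G(\zeta)e^{-\zeta\theta}=1$. Let $A$ be constant on a short interval around $\theta$, with integral $\calR_0=\bar F/\bar J>1$. By Hurwitz's theorem, the characteristic equation $G(\zeta)\int A(\theta')e^{-\zeta\theta'}d\theta'=\calR_0$ has a root with positive real part. The endemic state is therefore linearly unstable.

\section{The entropy inequality for a single group}\label{s3}

This section proves Theorem~\ref{th2}. We construct a storage functional, in the sense of Willems~\cite{Willems}, and estimate its variation under infection alone and under waning alone.

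\subsection{Rescaling and the storage functional}

Measure $t$ and $\tau$ in units of $\sqrt{T/\bar F}$, and set
\[
b=\sqrt{\bar FT},\quad h(s)=\min\{s,b\},\quad H(s)=\int_0^sh,\quad \nu=e^{-H},\quad N=\int_0^\infty\nu .
\]
The infection rate becomes $u(t)h(\tau)$, with $u=F/\bar F$. We multiply $n$ by $N$, so that the steady density is $\nu$. Then $m:=\int h\,dn$ equals $1$ at the steady state, $J/\bar J=um$, and
\begin{equation}\label{supply}
\varphi(um)-\varphi(u)=u(m-1)-\ln m .
\end{equation}

We describe a host by its level $z=h(\tau)\in[0,b]$, and first consider atomic states
\begin{equation}\label{atomic}
n=\sum_{i=1}^In_i\delta_{z_i},\qquad 0\le z_1\le\dots\le z_I=b,\qquad n_i\ge0,\quad n_I>0,\quad\sum_in_i=N,
\end{equation}
for which $m=\sum z_in_i$. Define
\[
g(z,s)=H(s)-\tfrac12(z-s)_+^2,\qquad\text{so that}\qquad \partial_sg=\max\{h(s),z\}.
\]
Starting from $s_I=\infty$, determine $s_{I-1}\ge\dots\ge s_0$ by
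\begin{equation}\label{si}
n_i=\int_{s_{i-1}}^{s_i}e^{-g(z_i,s)}\,ds .
\end{equation}
This is possible, with $s_0\ge0$, because $e^{-g}\ge\nu$ and the total mass is $\int_0^\infty\nu$. Also $s_0<b$, since $e^{-g}=\nu$ on $[b,\infty)$.

For $s>s_0$, put
\[
z(s)=z_i\ \text{ on }(s_{i-1},s_i],\qquad \rho(s)=e^{-g(z(s),s)},\qquad Y(s)=\int_{s_0}^sz,\qquad Z=e^{-Y}.
\]
In the rest of this section, integrals without bounds are over $(s_0,\infty)$. We have
\[
\int\rho=N,\qquad\int z\rho=m,\qquad\int zZ=1.
\]
Introduce the cost $B(z,s)=H(s)-zs+z^2/2\ge0$. It equals $(z-s)^2/2$ for $s\le z$, and vanishes for $z=b\le s$. Let
\[
\calN=\{s>s_0:\ z(s)<h(s)\},\qquad \Gamma(s)=\big(1-e^{-B(z(s),s)}\big)\mathbf 1_{\calN}(s).
\]
The storage functional is
\begin{equation}\label{V}
V(n)=s_0+\int Z\,\Gamma .
\end{equation}

Without the quadratic term in $g$, the map $s\mapsto z(s)$ would be the monotone rearrangement of $\nu$ onto $n$. Such maps, and Bregman costs like $B$, are classical in transport inequalities~\cite{CE,Tal}, and transport distances were applied to renewal equations in Ref.~\cite{FP}. In \eqref{V} the two signs of the displacement are treated differently. Hosts more susceptible than at equilibrium contribute to the shift $s_0$, and the others contribute to the integral.

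Since $\calN\subset(s_0,s_{I-1}]$, we have $0\le V\le s_{I-1}$. Moreover $g(b,s)=bs-b^2/2$ and $N\ge1/b$. Hence \eqref{si} gives
\begin{equation}\label{Vbound}
0\le V(n)\le\frac b2+\frac1b\ln\frac1\varepsilon\qquad\text{if }n_I\ge\varepsilon N .
\end{equation}

We now differentiate $V$ along a $C^1$ curve of states \eqref{atomic}. The $s_i$ are $C^1$ by the implicit function theorem. With $z_0=0$, the derivative of $Y$ at fixed $s\notin\{s_i\}$ is
\begin{equation}\label{Ydot}
\dot Y(s)=\int_{s_0}^s\dot z-\sum_{i:\,s_i<s}(z_{i+1}-z_i)\,\dot s_i,
\end{equation}
where $\dot z=\dot z_i$ on $(s_{i-1},s_i)$. On that interval the quantity $\Theta_i=z_i^2/2-z_is+Y(s)$ does not depend on $s$, and $\rho e^{-\Theta_i}=Z(1-\Gamma)$. Therefore
\[
V=s_0+\int Z-\sum_in_ie^{-\Theta_i}.
\]
The first two terms together have derivative $-\int Z\dot Y$, and $\dot\Theta_i=(z_i-s)\dot z_i+\dot Y(s)$. We obtain
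\begin{equation}\label{Vdot}
\dot V=-\sum_i\dot n_ie^{-\Theta_i}+\int Z\big[(1-\Gamma)(z-s)\dot z-\Gamma\,\dot Y\big].
\end{equation}

To compute $\dot s_i$, set
\[
\calM[f](s)=\int_s^\infty f(r)\exp\Big(-\int_s^r\max\{h,z\}\Big)dr,\qquad\text{so that}\quad\calM[\max\{h,z\}]=1 .
\]
Suppose that $\dot n_l=-f_ln_l$ for all $l>i$, and let $f=f_l$ on $(s_{l-1},s_l)$. Differentiating \eqref{si} and descending from $l=I$ yields
\begin{equation}\label{sdot}
\dot s_i=\calM\big[f+(z-h)_+\dot z\big](s_i).
\end{equation}
Here we used that $(z-s)_+=(z-h(s))_+$ for $z\le b$.

\subsection{Variation under infection}

\begin{lemma}\label{infection}
Let $z_1=0$ and let the levels be fixed. If $\dot n_i=-z_in_i$ for $i\ge2$ and $\dot n_1=m$, then $\dot V\le1-m$.
\end{lemma}

\begin{proof}
By \eqref{sdot}, $\dot s_i=\calM[z](s_i)\le1$ for $i\ge1$. The term $i=0$ in \eqref{Ydot} vanishes, so $-\dot Y\le z$. As $\Theta_1=0$, formula \eqref{Vdot} gives
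\[
\dot V\le-m+\int zZ(1-\Gamma)+\int zZ\,\Gamma=1-m.\qedhere
\]
\end{proof}

\subsection{Variation under waning}

\begin{lemma}\label{waning}
Let the masses be fixed and $\dot z_i=\mathbf 1_{\{z_i<b\}}$. Then $\dot V\le\ln m$.
\end{lemma}

\begin{proof}
\emph{Step 1. Reduction to a comparison of two integrals.}
Let $\omega=\calM[h]$. By \eqref{sdot}, $\dot s_i\le\calM[(z-h)_+](s_i)=1-\omega(s_i)$. Define
\[
\ell(s)=\Big(s_0-\sum_{i:\,s_i<s}(z_{i+1}-z_i)\,\omega(s_i)\Big)_+,\qquad
\chi(s)=\big(h(s)-h(s-\ell(s))\big)\mathbf 1_{\calN}(s).
\]
Then $0\le\chi\le\ell\le s_0$, and
\begin{equation}\label{hchi}
h(s)-\chi(s)\ge h(s-s_0).
\end{equation}

If $s\in\calN$, then $\dot z=1$ on $(s_0,s]$, and \eqref{Ydot} gives $-\dot Y(s)\le z-s+\ell$. The bracket in \eqref{Vdot} is then at most $z-s+\ell\le z-h+\chi$. If $s\notin\calN$, the bracket is $(z-s)\dot z\le z-h$. Set
\[
p(s)=\exp\Big(-\int_{s_0}^s(h-\chi)\Big).
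\]
Integration by parts and Jensen's inequality for the probability density $zZ$ give
\[
\dot V\le\int Z(z-h+\chi)=\int zZ\ln\frac pZ\le\ln\int zp .
\]
It remains to prove that
\begin{equation}\label{goal}
\int zp\le\int z\rho .
\end{equation}
If $s_0=0$, then $p=\nu\le\rho$ and we are done. We assume from now on that $s_0>0$.

\medskip
\emph{Step 2. A bound on $\ell$.}
Define $q(s)\ge0$ by $\int_{q(s)}^\infty\nu=\int_s^\infty\rho$, and let $d(s)=s-q(s)$. Then $d\ge0$ and $q(s_0)=0$. We claim that
\begin{equation}\label{claim}
s\in\calN\ \text{ and }\ d(s)<s_0\qquad\Longrightarrow\qquad \ell(s)\le d(s)/2 .
\end{equation}

Fix such an $s$. We first show that $z(s)>2s_0$. Otherwise, for $r\in(s_0,s]$ we would have $(z(r)-r)_+\le s_0$. Since $s_0^2/2=H(s_0)$, this gives
\[
\rho(r)\le e^{H(s_0)-H(r)}\le\nu(r-s_0).
\]
Integrating over $(s_0,s)$ yields $q(s)\le s-s_0$, contrary to $d(s)<s_0$.

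Consequently $h\ge\frac{s_0}{z(s)}\max\{h,z\}$ on $(s_0,s]$. By the definition of $\calM$, it follows that $\omega\ge\min\{s_0/z(s),\omega(s)\}$ on $[s_0,s]$. The increments of $z$ in the definition of $\ell(s)$ sum to $z(s)>2s_0$, so
\begin{equation}\label{ell}
\ell(s)\le s_0\,(1-2\omega(s))_+ .
\end{equation}

Next we bound $\omega(s)$ from below. Jensen's inequality for the probability density $h\nu/\nu(s)$ on $(s,\infty)$ gives
\[
\omega(s)=\int_s^\infty\frac{h(r)\nu(r)}{\nu(s)}\,e^{-\int_s^r(z-h)_+}\,dr\ge e^{-a},\qquad a:=\frac1{\nu(s)}\int_s^\infty(z-h)_+\,\nu .
\]
The function $\kappa(r)=\nu(r)/\int_r^\infty\nu$ is nondecreasing and satisfies $\kappa\ge h$, because $h$ is nondecreasing. Under the probability proportional to $\nu$ on $(s,\infty)$, the mean of $(z-h)_+$ is $\kappa(s)a$. Since $\rho=\nu e^{(z-h)_+^2/2}$, a second use of Jensen's inequality gives
\[
e^{\kappa(s)^2a^2/2}\le\frac{\int_s^\infty\rho}{\int_s^\infty\nu}=\exp\int_{q(s)}^s\kappa\le e^{\kappa(s)d(s)} .
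\]
As $\kappa(s)\ge h(s)>z(s)>2s_0$, we get $a^2\le d(s)/s_0$. Finally,
\[
1-2e^{-a}\le a-\ln2\le a^2/2,
\]
so \eqref{ell} implies \eqref{claim}.

\medskip
\emph{Step 3. Proof of \eqref{goal}.}
Write $p=\nu e^{\lambda^2/2}$, where
\[
\lambda(s)=\Big(s_0^2+2\int_{s_0}^s\chi\Big)^{1/2}\ge s_0,\qquad\lambda'=\chi/\lambda .
\]
Put
\[
f=z-h+\chi,\qquad w=h-h\circ q\in[0,d],\qquad U(s)=\int_s^\infty(\rho-p).
\]
By \eqref{hchi}, the ratio $v(s)=p(s)/\nu(s-s_0)$ is nonincreasing, with $v(s_0)=1$. Hence
\[
U(s)\ge v(s)\Big(\int_{q(s)}^\infty\nu-\int_{s-s_0}^\infty\nu\Big).
\]
This shows that
\begin{equation}\label{U}
U\ge0\ \text{ where }d\ge s_0,\qquad U\ge-s_0\,p\ \text{ everywhere}.
\end{equation}
In particular $U(s_0)\ge0$.

We have $\int(h\circ q)\rho=\int_0^\infty h\nu=1$ and $\int(h-\chi)p=1$. Therefore
\[
\int z(\rho-p)=\int(w-\chi)\rho+\int f(\rho-p)=s_0U(s_0)+\int Q,
\]
where we integrated $\lambda(\rho-p)$ by parts and set
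\[
Q=(w-\chi)\rho+(f-\lambda)(\rho-p)+\frac\chi\lambda\,U .
\]
We check that $Q\ge0$ in each of three cases.

Outside $\calN$ we have $\chi=0$ and $f=(z-h)_+$. Then $\rho-p=\nu(e^{f^2/2}-e^{\lambda^2/2})$ has the sign of $f-\lambda$, and $Q\ge0$.

On $\calN$ we have $\rho=\nu\le p$ and $f\le\chi\le\lambda$. If $d\ge s_0$, then $\chi\le w$ and $U\ge0$, so the three terms of $Q$ are nonnegative.

If $s\in\calN$ and $d<s_0$, then $w\le\lambda$, so $\lambda-f\ge w-\chi$. With \eqref{U}, this gives $Q\ge(w-2\chi)p$. By \eqref{claim} and the concavity of $h$,
\[
\chi\le h(s)-h(s-d/2)\le w/2.
\]
Thus $Q\ge0$ again. This proves \eqref{goal} and Lemma~\ref{waning}.
\end{proof}

\subsection{Time splitting -- Proof of Theorem~\ref{th2}}

In the rescaled variables, integration along characteristics gives
\begin{multline}\label{volterra}
m(t)=\int_{[0,\infty]} h(\tau+t)\,e^{-\int_0^tu(r)h(\tau+r)dr}\,n_0(d\tau)\\
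+\int_0^tu(t')m(t')\,h(t-t')\,e^{-\int_{t'}^tu(r)h(r-t')dr}\,dt'.
\end{multline}
The hosts that start at level $b$ and remain uninfected keep $m$ bounded away from $0$ on $[0,t_1]$.

Divide $[0,t_1]$ into intervals of length $\eta$. Round each initial level up to the next multiple of $\eta$, capped at $b$, to get a state \eqref{atomic}. On each interval, add an empty atom at $0$ and run the flow of Lemma~\ref{infection} at speed $u(t)$. At the end of the interval, apply the flow of Lemma~\ref{waning} for a duration $\eta$. The latter is piecewise $C^1$.

The resulting function $m_\eta$ solves \eqref{volterra} with the rounded initial state, and with $t,t',r$ rounded down to the grid inside every argument of $h$. As $h$ is bounded and Lipschitz, the source and the kernel change by $O(\eta)$ uniformly. Gronwall's lemma gives $m_\eta\to m$ uniformly. During a waning step, $\sum z_in_i$ changes by at most $N\eta$. Summing the inequalities of the two lemmas and using \eqref{Vbound}, we get
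\[
0\le\frac b2+\frac1b\ln\frac1\varepsilon+\int_0^{t_1}\big[u(1-m_\eta)+\ln m_\eta\big]dt+o(1).
\]
Let $\eta\to0$, use \eqref{supply}, and multiply by the time unit $\sqrt{T/\bar F}$. This gives \eqref{entropy}.\qed

\section{General contact kernels}\label{s4}

We now prove Theorem~\ref{th1}. As in Refs.~\cite{GLS,MMW,Thieme}, the groups are weighted by an adjoint eigenfunction and the infection history is treated by convexity.

\subsection{Steady states}

Since $k$ is bounded, \eqref{hyp} implies $\int k(x,y)\,dy\ge c$ and $\int k(x,y)\,dx\ge c$. Discarding a set of small measure on which $f$ is small, we deduce that
\begin{equation}\label{pos}
f>0\ \text{a.e.}\quad\Longrightarrow\quad \operatorname*{ess\,inf}K[f]>0 .
\end{equation}
The operator $K$ is compact and $\calR_0>0$. By the Krein--Rutman theorem, $K$ and its adjoint $K^\star$ have nonnegative eigenfunctions $\phi_0$ and $\psi_0$ for $\calR_0$. By \eqref{hyp}, both are bounded above and away from $0$.

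\begin{lemma}\label{equil}
If $\calR_0>1$, equation \eqref{steady} has a unique nonzero solution $F^*\in L^\infty_+(\Omega)$, and $F^*\ge c$. With $S^*=J^*/F^*$, there is a bounded function $\psi>0$ such that $\psi=K^\star[S^*\psi]$.
\end{lemma}

\begin{proof}
The function $\calJ(x,\cdot)$ is continuous and increasing. A change of variable gives
\[
\frac F{\calJ(x,F)}=\int_0^\infty e^{-r}\max\Big\{1,\sqrt{FT(x)/(2r)}\Big\}\,dr .
\]
So $\calJ/F$ decreases strictly from $1$ to $0$. By dominated convergence, large constants are supersolutions of \eqref{steady} and small multiples of $\phi_0$ are subsolutions. Monotone iteration provides a solution.

Any nonzero solution is positive by irreducibility, hence bounded below by \eqref{pos}. Suppose that two of them satisfy $r:=\operatorname{ess\,inf}F_1/F_2<1$. Then $\calJ(\cdot,F_1)>r\calJ(\cdot,F_2)$, and \eqref{pos} gives $F_1-rF_2\ge c$, a contradiction. Exchanging $F_1$ and $F_2$ proves uniqueness.

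The compact operator $S^*K$ fixes $J^*>0$. By the Krein--Rutman theorem its adjoint has a nonnegative eigenfunction $\psi$, and pairing with $J^*$ shows that the eigenvalue is $1$. By \eqref{hyp}, $\psi$ is bounded and positive.
\end{proof}

\subsection{Bounds on the solution}

For given $F$, the solution of \eqref{ma}--\eqref{mb} is the law of $\tau$ for a host who is exposed at rate $F$ and infected at each exposure with probability $\sigma$. Two hosts who both escape exposure for a time $T$ are then equally susceptible. Coupling the exposures, we find for two solutions with $F,\widetilde F\le M$ that
\begin{equation}\label{coupling}
|S(t)-\widetilde S(t)|\le\int_0^t|F-\widetilde F|+\big(1-e^{-MT}\big)^{\lfloor t/T\rfloor}.
\end{equation}
The last term is absent if the initial data agree. Together with $S\le1$, this gives existence and uniqueness for \eqref{model} by Picard iteration, among $F$ bounded on finite time intervals.

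\begin{lemma}\label{bounds}
The function $F$ is bounded. There is $t_0$ such that $F\ge J\ge e^{-C(1+t)^2}$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
Let $M(t)$ be the supremum of $F$ up to time $t$, and let $\tau_1>0$. Infections with $\tau<\tau_1$ occur at a rate at most $M(t)\sigma(y,\tau_1)$. In a unit time interval, a host undergoes at most $1+1/\tau_1$ infections with $\tau\ge\tau_1$. Hence \eqref{mc} gives
\[
M(t)\le C(1+1/\tau_1)+CM(t)\int_\Omega\sigma(y,\tau_1)\,dy .
\]
Choosing $\tau_1$ small shows that $M:=\sup F<\infty$.

By \eqref{init}, $S\ge\varepsilon e^{-Mt}$. Extending $F$ by $0$ to negative times, we have
\begin{equation}\label{lower}
F(t,x)\ge\varepsilon e^{-Mt}\int_{\theta_1}^{\theta_2}\!\!\int_\Omega k(x,y)F(t-\theta,y)\,dy\,d\theta .
\end{equation}
There is a unit time interval on which $F$ has positive integral. Iterating \eqref{lower} $i$ times produces $k^{(i)}$ and a time kernel that is positive on $(i\theta_1,i\theta_2)$. For $i_0$ large, these intervals with $i_0<i\le i_0+L$ contain a common compact interval of length $\theta_2+1$. The corresponding kernels $k^{(i)}$ have a sum bounded below. Thus $F\ge c$ on some $[t_0,t_0+\theta_2]\times\Omega$.

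By \eqref{lower}, each further time step $\theta_1$ reduces the lower bound by at worst a factor $ce^{-Mt}$. This gives the stated bound for $F$, and then for $J=FS$.
\end{proof}

\subsection{Long time behaviour -- Proof of Theorem~\ref{th1}}

\paragraph{\it Step 1. Extinction for $\calR_0\le1$.}
Multiplying \eqref{mc} by $\psi_0$ and integrating gives
\[
\int_0^t\!\!\int_\Omega\psi_0F\le C+\calR_0\int_0^t\!\!\int_\Omega\psi_0J .
\]
Hence $\int_0^\infty F(1-S)\,dt<\infty$ for almost every $x$. Fix such an $x$. Hosts infected within the last $T/2$ time units have $\sigma\le1/2$, so $1-S(t)\ge\frac12e^{-MT}\int_{t-T/2}^tJ$ for $t\ge T/2$. As $F\ge J$,
\[
\tfrac14e^{-MT}\Big(\int_t^{t+T/2}J\Big)^2\le\int_t^{t+T/2}F(1-S)\longrightarrow0 .
\]
By \eqref{mc} and dominated convergence, $F\to0$ uniformly.

\paragraph{\it Step 2. Entropy dissipation for $\calR_0>1$.}
We move the time origin to $t_0$, which changes only the constants in \eqref{init}. Set
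\[
u=\frac F{F^*},\qquad j=\frac J{J^*},\qquad \pi=\psi J^*,\qquad P(\theta,x,y)=\frac{A(\theta,x,y)J^*(y)}{F^*(x)} .
\]
By Lemma~\ref{equil},
\begin{equation}\label{markov}
\int_0^\infty\!\!\int_\Omega P\,dy\,d\theta=1,\qquad\int_0^\infty\!\!\int_\Omega\pi(x)P\,dx\,d\theta=\pi(y).
\end{equation}
By Lemma~\ref{bounds}, $\varphi(u)$ and $\pi\varphi(j)$ are at most $C(1+t)^2$.

Let $f=F_0/F^*$ and $e(t,x)=\int_t^\infty\!\int_\Omega P\,dy\,d\theta$. Both are $O(e^{-\mu t})$. Apply the identity
\[
\varphi(j)=\varphi(u)+(1-1/u)(j-u)+\varphi(j/u)
\]
to $u=u(t,x)$ and $j=j(t-\theta,y)$, and integrate against $P$ over $\theta\in(0,t)$ and $y\in\Omega$. By \eqref{mc}, the middle term gives $(1-1/u)(eu-f)\ge-e-f$. Therefore
\[
\varphi(u)+\int_0^t\!\!\int_\Omega P\,\varphi(j/u)\,dy\,d\theta\le\int_0^t\!\!\int_\Omega P\,\varphi(j)\,dy\,d\theta+C(1+t)^2e^{-\mu t}.
\]
Multiply by $\pi(x)$ and integrate over $x$ and time. With \eqref{markov}, we obtain
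\[
W(t)+\int_0^t\mathcal D\le C+\int_0^t\!\!\int_\Omega\pi\,\big[\varphi(j)-\varphi(u)\big],
\]
where
\begin{align*}
\mathcal D(t)&=\int_0^t\!\!\int_{\Omega^2}\pi(x)P\,\varphi\Big(\frac{j(t-\theta,y)}{u(t,x)}\Big)dx\,dy\,d\theta,\\
W(t)&=\int_0^t\!\!\int_\Omega\Big(\int_{t-t'}^\infty\int_\Omega\pi(x)P\,dx\,d\theta\Big)\varphi(j(t',y))\,dy\,dt'.
\end{align*}
Now apply Theorem~\ref{th2} to each trait, with $\bar F=F^*(x)$. As $T\in L^1$ and $F^*\ge c$, we conclude that
\begin{equation}\label{diss}
\sup_{t\ge0}W(t)+\int_0^\infty\mathcal D<\infty .
\end{equation}

\paragraph{\it Step 3. Limits do not depend on time.}
Let $t_l\to\infty$, and let a subscript $l$ denote the time shift by $t_l$. Along a subsequence, $J_l\rightharpoonup J_\infty$ weak-$*$ in $L^\infty(\RR\times\Omega)$. By \eqref{mc}, $F_l$ converges pointwise to
\[
F_\infty(t,x)=\int_0^\infty\!\!\int_\Omega A(\theta,x,y)J_\infty(t-\theta,y)\,dy\,d\theta,
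\]
which is continuous in $t$. Write $u_\infty=F_\infty/F^*$ and $j_\infty=J_\infty/J^*$.

We have $\varphi(j/u)\ge(\sqrt j-\sqrt u)^2/u$, and $u$ is bounded. So \eqref{diss} implies that $j_l(t-\theta,y)\to u_\infty(t,x)$ in $L^1(\pi P\,d\theta\,dx\,dy\,dt)$, locally in $t$. Identifying weak limits gives
\[
j_\infty(t-\theta,y)=u_\infty(t,x)\qquad\text{a.e. where }A(\theta,x,y)>0 .
\]
For almost every $x$, the set $\{y:k(x,y)>0\}$ has positive measure. It follows that $u_\infty(\cdot,x)$ is constant on $t'+[\theta_1,\theta_2]$ for almost every $t'$. Hence $F_\infty$ does not depend on $t$.

\paragraph{\it Step 4. Identification of the limit.}
Use \eqref{coupling} to compare the shifted solution with the steady state under the force $F_\infty(x)$, starting from an arbitrarily remote time. This gives $J_l(t,x)\to\calJ(x,F_\infty(x))$ for every $t$. Thus $F_\infty$ solves \eqref{steady}.

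The weight in $W(t)$ is positive for $t'\in(t-\theta_1,t)$. If $F_\infty=0$, Fatou's lemma would therefore give $W(t_l)\to\infty$, contradicting \eqref{diss}. So $F_\infty=F^*$ by Lemma~\ref{equil}.

The sequence $t_l$ was arbitrary, so $J(t,\cdot)\to J^*$ in $L^1(\Omega)$. Then \eqref{mc} gives $F\to F^*$ uniformly, and \eqref{coupling} gives $J(t,x)\to J^*(x)$. Finally, on $\{\tau<t\}$ the measure $n$ has density
\[
J(t-\tau,x)\exp\Big(-\int_0^\tau\sigma(x,r)F(t-\tau+r,x)\,dr\Big).
\]
It converges pointwise to the steady probability density, so $n$ converges in total variation. This completes the proof of Theorem~\ref{th1}.\qed

\section{Examples}\label{s5}

\subsection{SEIR dynamics with waning immunity}

Couple \eqref{ma}--\eqref{mb} with the compartments of Ref.~\cite{ABNPV}, which now count infections:
\[
\partial_tE=FS-\alpha(x)E,\qquad\partial_tI=\alpha(x)E-\gamma(x)I,\qquad F=\int_\Omega\beta(x,y)I(t,y)\,dy .
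\]
This is \eqref{mc} with
\[
A(\theta,x,y)=\beta(x,y)\,\alpha(y)\int_0^\theta e^{-\alpha(y)r-\gamma(y)(\theta-r)}\,dr .
\]
The conditions on $A$ hold if $\alpha$ and $\gamma$ are bounded above and away from $0$, and $\beta\ge0$ is bounded with $\beta^{(1)}+\dots+\beta^{(L)}\ge c$. When $\calR_0>1$, Theorem~\ref{th1} gives $E\to J^*/\alpha$ and $I\to J^*/\gamma$.

Now let $\Omega$ be smooth and bounded, with normalized Lebesgue measure, and add $\Delta I$ with Neumann conditions. An infection acquired at $y$ produces at time $\theta$ an infectious mass at most $Ce^{-\mu\theta}$, and at least $c$ for $\theta\in[1,2]$. So the theorem applies as soon as $c\le\beta\le C$. The limit of $I$ then solves $-\Delta I^*+\gamma I^*=J^*$.

\subsection{Concave average waning curves}

Cohort studies measure the average susceptibility $\bar\sigma(\tau)=\int_\Omega\sigma(x,\tau)\,dx$. Conversely, let $\bar\sigma$ be continuous and concave, with $\bar\sigma(0)=0$, $\bar\sigma(\infty)=1$ and $\int_0^\infty(1-\bar\sigma)<\infty$. Two integrations by parts give
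\[
\bar\sigma(\tau)=\int_0^\infty\min\{1,\tau/T\}\,\varrho(dT),\qquad\varrho(dT)=-T\,\bar\sigma''(dT),
\]
where $\varrho$ is a probability measure with finite mean. Every such curve is therefore realized by a population satisfying \eqref{hyp}. For instance, $1-e^{-\tau}$ corresponds to $\varrho=Te^{-T}dT$. The waning time may be correlated in any way with contacts and infectivity.

\section{Conclusion}

For linear waning of immunity, $\calR_0$ determines the global dynamics of \eqref{model}. No choice of contacts, infectivity profile or waning times satisfying \eqref{hyp} can sustain oscillations. The reason is an entropy inequality that holds for each group separately, under any force of infection.

The result has three limitations. Births are not included. There is no separate, fully protected infectious stage, and Section~\ref{s2} shows that such a stage cannot be added without restrictions. Finally, the proof of Lemma~\ref{waning} uses the linear shape of the individual law. We expect \eqref{entropy} to hold for every concave law, with another error term, but we have not proved this.

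\end{document}
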